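# Painlevé representations for the electric field and the critical points of the planar Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting law of the electric field at a test charge $s>-1$ in the bulk of the two-dimensional Coulomb gas at the determinantal temperature. This solves the Holtsmark, or microfield, problem for that gas, and includes the trace of the resolvent of a Ginibre matrix. The law depends neither on the confining potential nor on the point. It is a complex Gaussian whose random variance is an inverse power sum of the Bessel point process, and its characteristic function is a Painlevé III′ $\tau$-function. We deduce the asymptotics of the joint moments of the characteristic polynomial and its derivative throughout the admissible range of exponents. We also obtain the microscopic density of critical points of the Ginibre characteristic polynomial, and prove the decay that Dennis and Hannay predicted for it.

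## 1. Introduction

In 1919 Holtsmark [18] computed the law of the electric field that independent charges create at a point. For interacting charges this is the microfield problem of plasma physics, which has been studied through approximation schemes and simulation [3, 20]. For spectra on the real line, the corresponding quantity is the trace of the resolvent, and its universal limit is the Cauchy law [1]. In the plane, the Coulomb gas is determinantal at one temperature, where all its correlation functions are known. To our knowledge the law of the field has not been identified even there. Alastuey, Iglesias, Lebowitz and Levesque [3] tested their approximations for this very gas against Monte Carlo data.

In this paper we determine that law. Write $\Delta=\partial\bar\partial$. Let $Q\in C^3(\mathbb C)$ be real, with $\liminf_{|\lambda|\to\infty}Q(\lambda)/\log|\lambda|^2>1$. Let $\mathbb P_N$ be the probability measure on $\mathbb C^N$ with density proportional to
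$$\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_j e^{-NQ(\lambda_j)},$$
and put $\Phi_N(\lambda)=\prod_j(\lambda-\lambda_j)$. For $Q=|\lambda|^2$, this is the characteristic polynomial of a complex Ginibre matrix.

Let $S$ be the support of the equilibrium measure. A *bulk point* is an interior point $\zeta$ of $S$ with $\Delta Q(\zeta)>0$. Throughout, $\zeta_N$ is a sequence converging to a bulk point $\zeta$. Inserting a charge $s>-1$ at $\zeta_N$ gives the measure
$$d\mathbb P_N^s=\frac{|\Phi_N(\zeta_N)|^{2s}}{\mathbb E_N|\Phi_N(\zeta_N)|^{2s}}\,d\mathbb P_N .$$
Up to complex conjugation, the field felt by this charge, in microscopic units, is
$$F_N=\frac{\Phi_N'(\zeta_N)}{b_N\Phi_N(\zeta_N)}-a_N,\qquad b_N=\sqrt{N\Delta Q(\zeta_N)},\qquad a_N=\frac{N\partial Q(\zeta_N)}{b_N}.\tag{1.1}$$
Sodin, Wennman and Yakir [26] constructed such fields for stationary point processes and studied their second-order structure.

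One reason to want the law of $F_N$ is that it governs the joint moments
$$M_N(s,h)=\mathbb E_N\big[|\Phi_N(\zeta_N)|^{2s-2h}|\Phi_N'(\zeta_N)|^{2h}\big]=M_N(s,0)\,b_N^{2h}\,\mathbb E_N^s|a_N+F_N|^{2h}.\tag{1.2}$$
For the unitary group these moments go back to Hughes [19], and their convergence for real exponents is due to Assiotis, Keating and Warren [8]. For Ginibre matrices, Webb and Wong [27] treated $h=0$. The determinantal formulas of Akemann, Angermann, Kieburg and Padellaro [2] cover integer exponents. We know of no result for a non-integer power of the derivative.

A second reason is that the critical points of $\Phi_N$ are the zeros of the field of the particles. Dennis and Hannay [15] compared their density for the Ginibre ensemble with that for the planar Gaussian analytic function. In the Ginibre case they relied on simulation and on a mean-field argument. The latter predicts that the density of critical points exceeds that of eigenvalues by about $1/(\pi|w|^4)$ at microscopic distance $|w|$ from the origin.

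Our starting point is recent work of Assiotis, Bothner, Keating, Simm and Wei [7]. They reduce joint moments over the orthogonal and symplectic groups to an inverse power sum at a hard edge, whose Laplace transform is a Painlevé function. We show that the same random variable controls the planar problem.

**Definition 1.1.** For $s>-1$, let $B_1<B_2<\cdots$ be the Bessel point process, the determinantal process on $(0,\infty)$ with kernel
$$\frac{\sqrt x\,J_{s+1}(\sqrt x)J_s(\sqrt y)-\sqrt y\,J_{s+1}(\sqrt y)J_s(\sqrt x)}{2(x-y)}.$$
Set
$$\mathfrak E_s=\sum_{j\ge1}\frac4{B_j},\qquad L_s(t)=\mathbb E\,e^{-t\mathfrak E_s},\qquad H_s(t)=t\frac{d}{dt}\log L_s(t).$$

The following is known. We check it in our normalization in Section 2.

**Proposition 1.2** ([7, 13]). *The variable $\mathfrak E_s$ is almost surely finite, $L_s(t)=\exp\int_0^tH_s(\tau)\,d\tau/\tau$, and $H_s$ solves the $\sigma$-Painlevé III′ equation*
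$$(tH'')^2+4(H')^2(tH'-H)=(sH'+1)^2,\qquad t>0.\tag{1.3}$$

The variable entering the Painlevé formulas of [7] is the limit of $N^{-2}\sum 1/x_j$ in the Jacobi ensemble. It equals $\mathfrak E_s$ in law, the factor $4$ arising because it is $4N^2x_j$ that converges to $B_j$. Thus $H_s(t)=\sigma(2t;s)+2t$, where $\sigma$ is the distinguished solution of [7], whose expansion at $0$ is computed there. For example, $H_0(t)=t(\log t+3\gamma_{\rm E}-1)+O(t^2\log^2t)$. Our proofs do not use these expansions.

### 1.1 Main results

Let $Z$ be a standard complex Gaussian, $\mathbb E|Z|^2=1$, independent of the Bessel process.

**Theorem 1.3.** *Let $s>-1$. Under $\mathbb P_N^s$, the field $F_N$ converges in distribution to $\sqrt{\mathfrak E_s}\,Z$. Equivalently, for $k\in\mathbb C$,*
$$\lim_{N\to\infty}\mathbb E_N^s\,e^{2i\operatorname{Re}(\bar kF_N)}=\exp\int_0^{|k|^2}H_s(t)\frac{dt}t .$$
*The limit has the bounded, continuous density*
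$$\mathfrak p_s(w)=\mathbb E\Big[\frac{e^{-|w|^2/\mathfrak E_s}}{\pi\mathfrak E_s}\Big]=\frac1\pi\int_0^\infty L_s(t)\,J_0(2|w|\sqrt t)\,dt,\tag{1.4}$$
*and $\mathfrak p_s(w)\sim|w|^{-2s-4}/(\pi\Gamma(s+1))$ as $|w|\to\infty$.*

**Theorem 1.4.** *Let $s>-1$ and $h\in\mathbb C$ with $-1<\operatorname{Re}h<s+1$. For any integer $n\ge0$ with $n>\operatorname{Re}h$,*
$$\lim_{N\to\infty}\mathbb E_N^s|F_N|^{2h}=\Gamma(1+h)\,\mathbb E\,\mathfrak E_s^h=\frac{(-1)^n\Gamma(1+h)}{\Gamma(n-h)}\int_0^\infty t^{n-h-1}L_s^{(n)}(t)\,dt.\tag{1.5}$$
*Moreover,*
$$\frac{M_N(s,h)}{b_N^{2h}M_N(s,0)}\to\int_{\mathbb C}|a+w|^{2h}\,\mathfrak p_s(w)\,d^2w\qquad\text{if }a_N\to a\in\mathbb C,$$
$$\frac{M_N(s,h)}{|N\partial Q(\zeta_N)|^{2h}M_N(s,0)}\to1\qquad\text{if }|a_N|\to\infty.$$

The range in (1.5) cannot be enlarged. For real $h$ outside it, $\int|w|^{2h}\mathfrak p_s(w)\,d^2w=\infty$ by Theorem 1.3.

For Ginibre matrices and fixed $|\zeta|<1$, it is known [27] that
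$$M_N(s,0)\sim\frac{(2\pi)^{s/2}}{G(1+s)}N^{s^2/2}e^{sN(|\zeta|^2-1)},$$
where $G$ is the Barnes function. Taking $h=s$ therefore gives the moments of the derivative alone. For instance, for every $s>-1$,
$$\mathbb E_N|\Phi_N'(0)|^{2s}\sim\frac{(2\pi)^{s/2}\,\Gamma(1+s)\,\mathbb E\,\mathfrak E_s^s}{G(1+s)}\,N^{s^2/2+s}e^{-sN}.$$

**Theorem 1.5.** *Let $\zeta$ be a bulk point with $\partial Q(\zeta)=\partial^2Q(\zeta)=0$, such as the origin in the Ginibre ensemble. Put $b=\sqrt{N\Delta Q(\zeta)}$. For $\varphi\in C_c^\infty(\mathbb C)$,*
$$\lim_{N\to\infty}\mathbb E_N\sum_{\Phi_N'(\lambda)=0}\varphi\big(b(\lambda-\zeta)\big)=\int_{\mathbb C}\varphi(w)\Big(\frac1\pi+\mathfrak p_0(w)\Big)d^2w .$$

The limiting density of the particles themselves is $1/\pi$. So the excess of critical points is exactly the microfield density. It has total mass one and decays like $1/(\pi|w|^4)$, as predicted in [15].

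These theorems rest on a limit for the whole polynomial. Define
$$\theta_N(w)=a_Nw+\frac{\partial^2Q(\zeta_N)}{2\Delta Q(\zeta_N)}w^2,\qquad f_N(w)=e^{-\theta_N(w)}\frac{\Phi_N(\zeta_N+w/b_N)}{\Phi_N(\zeta_N)},$$
so that $F_N=f_N'(0)$. Let $(Z_{ij})_{i,j\ge1}$ be independent standard complex Gaussians, independent of the Bessel process. Put
$$\xi_s(w)=\sum_{k\ge0}(-w)^k\sum_{I\subset\mathbb N,\ |I|=k}\Big(\prod_{i\in I}\frac2{\sqrt{B_i}}\Big)\det(Z_{ij})_{i,j\in I}.$$
The inner sums converge in $L^2$ conditionally on $(B_j)$; see Section 2.

**Theorem 1.6.** *Let $s>-1$. The function $\xi_s$ is almost surely entire. Under $\mathbb P_N^s$, $f_N\to\xi_s$ in distribution for the topology of locally uniform convergence. If $h_1,\dots,h_l\ge0$ and $\sum h_k<s+1$, then*
$$\mathbb E_N^s\prod_{k=1}^l|f_N^{(k)}(0)|^{2h_k}\to\mathbb E\prod_{k=1}^l|\xi_s^{(k)}(0)|^{2h_k}<\infty .$$

For Ginibre matrices with $s=0$ and $\zeta_N=0$, Krishnapur and Virág [21] proved that a limiting function exists and is a mixture of Gaussian analytic functions. Their description uses a Hessenberg reduction and does not involve the Bessel process. We do not treat boundary points of $S$ or other temperatures.

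### 1.2 Proof strategies

We take the following scheme from [7]. Absorb the power of the polynomial into the measure. Identify the limit of the resulting singular statistic by truncation. Then prove uniform integrability up to the endpoint of the admissible range, and recover the moments from the Laplace transform.

Two further steps are needed in the plane. The first is to find a hard edge. At the origin of the Ginibre ensemble the field is minus the trace of an inverse matrix. Given the singular values, this is a linear function of a Haar unitary matrix. Such functions are asymptotically Gaussian (compare [14]), and the variance here is an inverse power sum of the Laguerre ensemble.

**Proposition 1.7.** *If $Q=|\lambda|^2$ and $\zeta_N=0$, the Taylor coefficients of $f_N$ converge jointly in distribution to those of $\xi_s$.*

The second step transfers this to any potential and any bulk point.

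### 1.3 The far field and uniform integrability

Put $u_j=b_N(\lambda_j-\zeta_N)$, so that $f_N(w)=e^{-\theta_N(w)}\prod_j(1-w/u_j)$. Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ on $|u|\le1$ and to $0$ on $|u|\ge2$. For $R\ge1$ and $|w|<R$, define
$$X_{N,R}(w)=\sum_j\big(1-\chi(u_j/R)\big)\log(1-w/u_j)-\theta_N(w).$$
This is the contribution of the distant particles and of the background. For complex $X$ we write $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$.

**Proposition 1.8.** *Fix $R\ge1$. Uniformly for $|w|\le R/2$, both $\mathbb E_N^sX_{N,R}(w)$ and $\mathbb E_N^sX_{N,R}'(w)$ tend to $0$. For large $N$ and $|w|\le R/2$, $\operatorname{Var}X_{N,R}(w)\le C|w|^2/R^2$, with $C$ independent of $R$.*

**Proposition 1.9.** *Fix $R\ge1$ and $0<p<2s+2$. For large $N$ and all Borel sets $A\subset\mathbb C$, of area $|A|$,*
$$\mathbb E_N^s\sup_{|w|\le R}|f_N(w)|^p\le C_{R,p},\tag{1.6}$$
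$$\mathbb E_N^s\big[(1+|F_N|)^2\mathbf 1_{F_N\in A}\big]\le C|A|.\tag{1.7}$$

These bounds play the role of the Riemann–Hilbert estimates in [7]. We prove them with Hörmander's $\bar\partial$-estimate, used as in [4, 10], and with Ward's identity, used as in [5].

## 2. Hard-edge analysis at the origin

Let $X$ be an $N\times N$ positive Hermitian matrix with density proportional to $(\det X)^se^{-\operatorname{tr}X}$. Let $x_1<\dots<x_N$ be its eigenvalues. Put $y_j=1/(Nx_j)$ for $j\le N$, and $y_j=0$ for $j>N$. We use the classical hard-edge limit [16, 24]: for every $s>-1$ and fixed $\ell$,
$$(4Nx_1,\dots,4Nx_\ell)\to(B_1,\dots,B_\ell)\quad\text{in distribution}.$$

**Lemma 2.1.** *For $\ell\ge1$, $\mathbb E\sum_{j>\ell}y_j\le1/(s+\ell)$. Consequently $\mathfrak E_s<\infty$ almost surely, and $(y_j)\to(4/B_j)$ in distribution in the space of summable sequences.*

*Proof.* Let $X'$ be the leading principal submatrix of size $N-\ell$. Integrate out the Schur complement of $X'$ and then the off-diagonal block. This shows that $X'$ has density proportional to $(\det X')^{s+\ell}e^{-\operatorname{tr}X'}$.

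Apply $\sum_j\partial/\partial x_j'$ to the eigenvalue density of $X'$ and integrate. The Vandermonde factor is translation invariant, and there is no boundary term because $s+\ell>0$. Hence
$$(s+\ell)\,\mathbb E\operatorname{tr}(X')^{-1}=N-\ell .$$
Cauchy interlacing gives $\sum_{j>\ell}1/x_j\le\operatorname{tr}(X')^{-1}$, which proves the bound.

By Fatou's lemma the same bound holds for $(4/B_j)$. The uniform tail bound and the hard-edge limit together give the convergence. ∎

*Proof of Proposition 1.2.* Let
$$D_N(\tau)=\det\Big(\int_0^\infty x^{i+j+s}e^{-x-\tau/x}dx\Big)_{i,j=0}^{N-1}.$$
Chen and Its [13] proved, for $s>0$, that $\mathcal H=\tau\frac{d}{d\tau}\log D_N$ satisfies
$$(\tau\mathcal H'')^2=\big(N-(2N+s)\mathcal H'\big)^2-4\big(N(N+s)+\tau\mathcal H'-\mathcal H\big)\mathcal H'(\mathcal H'-1).$$
For $\tau>0$ both sides are real analytic in $s$, so the equation holds for all $s>-1$. For $H(t)=\mathcal H(t/N)$ it becomes
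$$(tH'')^2+4(tH'-H)H'\big(H'-N^{-1}\big)=(sH'+1)^2 .$$

By Lemma 2.1, $D_N(t/N)/D_N(0)=\mathbb Ee^{-t\sum y_j}\to L_s(t)$. These functions are analytic and bounded by $1$ on $\operatorname{Re}t>0$, so their derivatives converge too. This gives (1.3). The exponential formula follows from $L_s(0+)=1$. ∎

*Proof of Proposition 1.7.* Here the $u_j$ are the eigenvalues of a matrix $\mathbf A$ with density proportional to $|\det\mathbf A|^{2s}e^{-\operatorname{tr}\mathbf A\mathbf A^*}$, and $f_N(w)=\det(1-w\mathbf A^{-1})$.

The law of $\mathbf A$ is invariant under left and right multiplication by unitary matrices, and $\mathbf A\mathbf A^*$ has the law of $X$. So $\mathbf A^{-1}$ is similar to $\operatorname{diag}(x_j^{-1/2})\,W$, where $W$ is Haar unitary and independent of $(x_j)$. The coefficient of $(-w)^k$ in $f_N$ is therefore
$$\sum_{|I|=k}\Big(\prod_{i\in I}\sqrt{y_i}\Big)\det\big(\sqrt N\,W_{ij}\big)_{i,j\in I}.\tag{2.1}$$

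Multiplying the rows of $W$ by independent uniform phases shows that distinct principal minors are orthogonal in $L^2$. By the Cauchy–Binet formula and symmetry, each minor in (2.1) has second moment $N^k/\binom Nk\le k^k$. So, given $(y_j)$, the terms with $I\not\subset\{1,\dots,\ell\}$ have total second moment at most
$$k^k\Big(\sum_{j>\ell}y_j\Big)\Big(\sum_jy_j\Big)^{k-1}.$$
The same bound holds for the series defining $\xi_s$, since a Gaussian minor has second moment $k!$. By Lemma 2.1 the bound tends to $0$ in probability as $\ell\to\infty$, uniformly in $N$.

For fixed $\ell$, the corner $(\sqrt NW_{ij})_{i,j\le\ell}$ converges in distribution to $(Z_{ij})_{i,j\le\ell}$. Hence the truncated sums converge jointly, and the proposition follows. ∎

## 3. Kernel estimates at a bulk point

From now on $\mathbb E$ and $\mathbb P$ refer to $\mathbb P_N^s$ when applied to the finite gas. Constants depend only on $Q$, $s$ and $(\zeta_N)$ unless indicated. Estimates are asserted for large $N$, and the threshold may depend on auxiliary parameters.

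Put $\lambda(u)=\zeta_N+u/b_N$ and
$$V_N(u)=NQ(\lambda(u))-NQ(\zeta_N)-2\operatorname{Re}\theta_N(u),\qquad\mu_N(u)=\pi^{-1}|u|^{2s}e^{-V_N(u)}.$$
By Taylor's theorem, $V_N(u)\to|u|^2$ locally uniformly. Where $\lambda(u)$ stays bounded, the second derivatives of $V_N$ are $O(1)$ and the third are $O(N^{-1/2})$. Fix $\delta>0$ so small that, for $|u|<r_N:=\delta\sqrt N$, the point $\lambda(u)$ is interior to $S$ and $\Delta V_N(u)\ge1/2$.

The points $u_j$ form a determinantal process. Its kernel $K_N$ is that of the orthogonal projection in $L^2(\mu_N\,d^2u)$ onto
$$\mathcal V_N=\{e^{-\theta_N}P:\ P\text{ a polynomial of degree}<N\}.$$
Norms refer to this $L^2$ space. The one-point function is
$$\rho_N(u)=K_N(u,u)\mu_N(u)=\max\{|\psi(u)|^2\mu_N(u):\psi\in\mathcal V_N,\ \|\psi\|=1\}.$$
By Hadamard's inequality, the $k$-point function is at most $\prod_{i\le k}\rho_N(u_i)$.

**Lemma 3.1.** *There are $\Lambda\ge2$ and $\kappa>0$ with the following properties. If $|\lambda(u)|\le\Lambda$ and $\Psi$ is holomorphic on $|v-u|<3$, then*
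$$|\Psi(u)|^2e^{-V_N(u)}\max(1,|u|)^{2s}\le C\int_{|v-u|<3}|\Psi|^2\mu_N\,d^2v.\tag{3.1}$$
*If $|\lambda(u)|\ge\Lambda$, then $\rho_N(u)\le|\lambda(u)|^{-\kappa N}$. In particular,*
$$\rho_N(u)\le C\min(1,|u|)^{2s}\quad\text{on }\mathbb C.\tag{3.2}$$

*Proof.* For any fixed $\Lambda$ and $|v-u|<3$,
$$V_N(v)=V_N(u)+2\operatorname{Re}\big(\partial V_N(u)(v-u)\big)+O(1).$$
Apply the sub-mean value inequality to $|\Psi(v)e^{-\partial V_N(u)(v-u)}|^2$. Use the annulus $2<|v-u|<3$ if $|u|\le1$, and the disc $|v-u|<1/2$ otherwise. On these sets $|v|$ is comparable to $\max(1,|u|)$, so (3.1) follows.

Choose $\kappa>0$ with $Q\ge(1+\kappa)\log|\lambda|^2$ near infinity. Let $\psi=e^{-\theta_N}P$ have norm one. By (3.1), $|P|^2\le e^{CN}$ on a fixed large circle in the $\lambda$-plane. By the maximum principle, $|P|^2\le e^{CN}|\lambda|^{2N}$ outside that circle. For large $|\lambda|$ we obtain
$$|\psi|^2\mu_N\le e^{CN}|\lambda|^{2|s|-2\kappa N}.$$
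Taking $\Lambda$ large proves the second claim. ∎

We use Hörmander's theorem [17] in the following form. Let $\mathcal W$ be subharmonic on $\mathbb C$. Let $g$ be smooth and compactly supported, and suppose that $\Delta\mathcal W\ge c>0$, as distributions, near the support of $g$. Then $\bar\partial v=g$ has a solution with
$$\int|v|^2e^{-\mathcal W}\le c^{-1}\int|g|^2e^{-\mathcal W}.$$

We also use a standard fact from potential theory [25, Theorem I.1.3]. There is a subharmonic function $\hat Q\le Q$ that equals $Q$ in the interior of $S$ and equals $\log|\lambda|^2+O(1)$ at infinity.

**Lemma 3.2.** *Let $g$ be smooth, with $e^{\theta_N}g=O(|u|^{N-1})$ at infinity. Suppose that $\bar\partial g$ has compact support in $\{1\le|u|<r_N\}$. Then $\|g-K_Ng\|\le C\|\bar\partial g\|$.*

*Proof.* If $s\le0$, put $\omega(u)=\log|u|^2$. If $s>0$, let $r=\max(1,2\sqrt s)$, and put
$$\omega(u)=\begin{cases}\log|u|^2,&|u|\ge r,\\ \log r^2+|u|^2/r^2-1,&|u|<r.\end{cases}$$
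In the second case $\omega\ge\log|u|^2$ and $\Delta\omega=r^{-2}\mathbf 1_{|u|<r}$.

In both cases the function
$$\mathcal W(u)=N\hat Q(\lambda(u))-NQ(\zeta_N)-s\,\omega(u)$$
is subharmonic, with $\Delta\mathcal W\ge1/4$ on $|u|<r_N$. Moreover $|e^{-\theta_N}|^2\mu_N\le e^{-\mathcal W}$ everywhere, and the two sides are comparable on $1\le|u|<r_N$.

Hörmander's theorem gives $v$ with $\bar\partial v=e^{\theta_N}\bar\partial g$ and
$$\|e^{-\theta_N}v\|^2\le\int|v|^2e^{-\mathcal W}\le C\|\bar\partial g\|^2 .$$
Near infinity, $v$ is holomorphic and square integrable against $|u|^{2s-2N}$. So its Laurent series contains only powers $u^d$ with $d<N-s-1<N$. The entire function $e^{\theta_N}g-v$ is therefore a polynomial of degree less than $N$. This means that $g-e^{-\theta_N}v\in\mathcal V_N$, which proves the lemma. ∎

Let
$$\Pi(u,v)=\sum_{k\ge0}\frac{(u\bar v)^k}{\Gamma(k+s+1)},\qquad\mu(u)=\pi^{-1}|u|^{2s}e^{-|u|^2}.$$
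Then $\Pi$ is the reproducing kernel of the entire functions in $L^2(\mu\,d^2u)$. Local limits at an inserted charge were studied in [6]. We include a proof that allows $\zeta_N$ to move.

**Lemma 3.3.** *The kernels $K_N$ converge to $\Pi$ locally uniformly on $\mathbb C^2$. There are $c,C>0$ such that $\rho_N(u)\ge c$ for $C\le|u|\le r_N/2$.*

*Proof.* By (3.1), unit vectors of $\mathcal V_N$ are locally bounded, uniformly in $N$. By Fatou's lemma their subsequential limits have norm at most one in $L^2(\mu\,d^2u)$. Hence $\limsup K_N(u,u)\le\Pi(u,u)$.

For the reverse inequality, take a polynomial $\Psi$ and put $g=\chi(\cdot/M)\Psi$ with $M>|u|+3$. Then $\limsup_N\|\bar\partial g\|\to0$ as $M\to\infty$. The function $g-K_Ng$ is holomorphic on $|v|<M$. By Lemma 3.2 and (3.1),
$$\limsup_N|K_Ng(u)-\Psi(u)|\to0\qquad(M\to\infty).$$
Also $\limsup_N\|K_Ng\|^2\le\int|\Psi|^2\mu$. Therefore $\liminf K_N(u,u)\ge|\Psi(u)|^2/\int|\Psi|^2\mu$. Taking the supremum over $\Psi$ gives convergence on the diagonal.

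The kernels are locally bounded and holomorphic in $(u,\bar v)$. Any subsequential limit is determined by its diagonal, so the first claim follows.

For the lower bound, let $M\ge3$ and $4M\le|u|\le r_N/2$. Put
$$g(v)=\chi\Big(\frac{v-u}M\Big)\exp\Big(\tfrac12V_N(u)+\partial V_N(u)(v-u)+\tfrac12\partial^2V_N(u)(v-u)^2\Big).$$
Then $|g|^2e^{-V_N}$ equals $1$ at $u$. On the support of $g$, the same expression without the cutoff is at most $2e^{-|v-u|^2/2}$. Hence
$$\|g\|^2\le C|u|^{2s},\qquad\|\bar\partial g\|^2\le C|u|^{2s}e^{-M^2/2},$$
with $C$ independent of $M$. For $M$ large and fixed, Lemma 3.2 and (3.1) give $|K_Ng(u)|^2e^{-V_N(u)}\ge1/4$. Thus $\rho_N(u)\ge|K_Ng(u)|^2\mu_N(u)/\|g\|^2\ge c$. ∎

By Lemma 3.3 and (3.2), the points $u_j$ converge in distribution to the determinantal process with kernel $\Pi$ and reference density $\mu$. This process does not depend on $Q$ or $\zeta$.

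## 4. Estimates for the far field

The second part of the next lemma is a variant of an inequality of Breuer and Duits [11].

**Lemma 4.1.** *Let $\varphi$ be bounded, and put $Y=\sum_j\varphi(u_j)$.*

*(a) If $\varphi$ is smooth and $\bar\partial\varphi$ has compact support in $\{1\le|u|<r_N\}$, then $\operatorname{Var}Y\le C\int|\bar\partial\varphi|^2d^2u$.*

*(b) If $\varphi$ is real, then $\log\mathbb Ee^{t(Y-\mathbb EY)}\le\frac12t^2e^{2|t|\|\varphi\|_\infty}\operatorname{Var}Y$ for all $t\in\mathbb R$.*

*Proof.* For a determinantal projection process, $\operatorname{Var}Y=\|(1-K_N)\varphi K_N\|_{\rm HS}^2$. Let $(\psi_i)$ be an orthonormal basis of $\mathcal V_N$. By Lemma 3.2,
$$\operatorname{Var}Y=\sum_i\|(1-K_N)\varphi\psi_i\|^2\le C\sum_i\|\psi_i\bar\partial\varphi\|^2=C\int|\bar\partial\varphi|^2\rho_N\,d^2u .$$
Now (3.2) gives (a).

For (b), the second derivative of $\log\mathbb Ee^{tY}$ is the variance of $Y$ under the measure tilted by $e^{tY}$. That measure is determinantal, with kernel the projection $K^t$ onto $E\mathcal V_N$, where $E$ is multiplication by $e^{t\varphi/2}$. We have $(1-K^t)EK_N=0$ and $K^t=EK_NE^{-1}K^t$. Therefore
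$$(1-K^t)\varphi K^t=(1-K^t)E\,\big[(1-K_N)\varphi K_N\big]\,E^{-1}K^t .$$
So the tilted variance is at most $e^{2|t|\|\varphi\|_\infty}\operatorname{Var}Y$. Integrating twice in $t$ proves (b). ∎

*Proof of Proposition 1.8.* Take $\varphi(u)=(1-\chi(u/R))\log(1-w/u)$. Then $\bar\partial\varphi$ is supported in $R\le|u|\le2R$, where it is $O(|w|/R^2)$. Lemma 4.1(a) gives the variance bound.

For the mean, note that $K_N(w,w)$ is a constant times
$$|e^{-\theta_N(w)}|^2\int\prod_{j\ge2}|w-u_j|^2\,d\nu(u_2,\dots,u_N),$$
where the measure $\nu$ does not depend on $w$. Differentiate in $w$ and insert the determinantal formula for the two-point function. This gives Ward's identity
$$\partial\log K_N(w,w)=-\theta_N'(w)+\int\frac{\rho_N(v)}{w-v}\,d^2v-\int\frac{\beta_{N,w}(v)}{w-v}\,d^2v,$$
where $\beta_{N,w}(v)=|K_N(w,v)|^2\mu_N(v)/K_N(w,w)$ is a probability density.

The function $m_N(w)=\mathbb EX_{N,R}'(w)$ is holomorphic on $|w|<R$. On the circle $|w|=R/2$, Ward's identity gives
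$$m_N(w)=\partial\log K_N(w,w)+\int\frac{\beta_{N,w}(v)}{w-v}\,d^2v-\int\frac{\chi(v/R)\rho_N(v)}{w-v}\,d^2v .$$
The region $|v|>M$ contributes at most $1/(M-R/2)$ to the first integral, for every $N$. By Lemma 3.3, $m_N$ therefore converges uniformly on the circle. The limit is the same expression with $\Pi$ and $\mu$ in place of $K_N$ and $\mu_N$.

Since $\Pi$, $\mu$ and $\chi$ are rotation invariant, the limit has the form $c/w$ on the circle. Cauchy's theorem gives $\oint m_N\,dw=0$, so $c=0$. By the maximum principle, $m_N\to0$ uniformly on $|w|\le R/2$. As $X_{N,R}(0)=0$, integration gives $\mathbb EX_{N,R}(w)\to0$ as well. ∎

We record two consequences of Proposition 1.8 and Lemma 4.1. First, for fixed $R$ and $t$,
$$\sup_{|w|\le R/2}\mathbb Ee^{t\operatorname{Re}X_{N,R}(w)}\le C_{R,t}.\tag{4.1}$$
Second, the variable
$$T=-X_{N,1}'(0)=a_N+\sum_j\frac{1-\chi(u_j)}{u_j}$$
has bounded moments of every order. To see this, apply Lemma 4.1(a) to $T$, and then (b) to its real and imaginary parts. In this notation,
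$$F_N=-T-\sum_j\frac{\chi(u_j)}{u_j}.\tag{4.2}$$

## 5. Uniform moment and density estimates

Let $\mathcal N(r)=\#\{j:|u_j|<r\}$, and let $d_1\le d_2$ be the two smallest values of $|u_j|$.

**Lemma 5.1.** *The variables $d_2$ and $\mathcal N(d_2+3)$ have moments of every order bounded in $N$. So does $\mathcal N(r)/r^2$, uniformly in $r\ge1$. For $0<p<4s+4$, the $p$-th moment of $1/d_2$ is bounded.*

*Proof.* The $k$-th factorial moment of $\mathcal N(r)$ is at most $(\mathbb E\mathcal N(r))^k$. With (3.2), this proves the claim about $\mathcal N(r)/r^2$. It also gives $\mathbb P(d_2<\varepsilon)\le C\varepsilon^{4s+4}$ for $\varepsilon\le1$, which proves the last claim.

Next, $\det(1-A)\le e^{-\operatorname{tr}A}$ for operators $0\le A\le1$. Together with Lemma 3.3, this gives
$$\mathbb P(d_2>r)\le e\,\mathbb Ee^{-\mathcal N(r)}\le e\exp\big(-(1-e^{-1})\mathbb E\mathcal N(r)\big)\le Ce^{-c\min(r^2,N)} .$$
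Choose $C_1$ so that $|u|>C_1\sqrt N$ implies $|\lambda(u)|\ge\Lambda$. The last display bounds $\mathbb E[d_2^p;\,d_2\le C_1\sqrt N]$. By Lemma 3.1,
$$\mathbb E[d_2^p;\,d_2>C_1\sqrt N]\le\int_{|u|>C_1\sqrt N}|u|^p\rho_N\,d^2u\to0 .$$

Finally, $\mathcal N(d_2+3)\le\sum_{r\in\mathbb N}\mathbf 1_{d_2\ge r-1}\mathcal N(r+3)$. The Minkowski and Cauchy–Schwarz inequalities then bound its moments. ∎

*Proof of Proposition 1.9.* For $|w|\le R/2$ write
$$f_N(w)=Y_{N,R}(w)\,e^{X_{N,R}(w)},\qquad Y_{N,R}(w)=\prod_j(1-w/u_j)^{\chi(u_j/R)}.\tag{5.1}$$
The exponent is $1$ when $|u_j|\le R$, and the principal branch is used otherwise. Expanding in correlation functions gives
$$\mathbb E|Y_{N,R}(w)|^p\le\mathbb E\prod_{|u_j|<2R}\Big(1+\frac R{|u_j|}\Big)^p\le\exp\int_{|u|<2R}\Big[\Big(1+\frac R{|u|}\Big)^p-1\Big]\rho_N\,d^2u .$$
By (3.2), this is bounded when $p<2s+2$. Hölder's inequality and (4.1) then bound $\mathbb E|f_N(w)|^p$, uniformly for $|w|\le R/2$, for every $p<2s+2$. Since $|f_N|^p$ is subharmonic and $R$ is arbitrary, (1.6) follows.

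We turn to (1.7). Let $d'=\min_{i\ge2}|u_i|$. By symmetry, the left side of (1.7) equals
$$N\,\mathbb E\big[(1+|F_N|)^2\mathbf 1_{F_N\in A};\,|u_1|<d'\big].$$
Condition on $u_2,\dots,u_N$. Then $u_1$ has density $q=|\psi|^2\mu_N$ for a unit vector $\psi\in\mathcal V_N$, and $F_N+1/u_1$ is fixed.

Put $\Xi=1+\mathcal N(2)+|T|$. Let $\Xi'$ be the same quantity with the terms involving $u_1$ omitted, so that $\Xi'\le2\Xi$. On the event $|u_1|<d'$, formula (4.2) gives
$$|u_1|(1+|F_N|)\le(1+|u_1|)\,\Xi'.$$
Change variables from $u_1$ to $1/u_1$, which produces the Jacobian $|u_1|^4$. The conditional expectation is then at most
$$|A|\,\Xi'^2\sup_{|u|<d'}|u|^2(1+|u|)^2q(u).$$

Use (3.1) where $|\lambda(u)|\le\Lambda$, noting that $2+2s>0$. Elsewhere use $q\le\rho_N\le|\lambda|^{-\kappa N}$. The supremum is thus at most
$$\frac1N+C\int_{|v|<d'+3}(1+|v|)^4q(v)\,d^2v .$$
The integral is the conditional expectation of $(1+|u_1|)^4\mathbf 1_{|u_1|<d'+3}$. Also $d'\le d_2$. Using symmetry again, we bound the left side of (1.7) by
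$$C|A|\;\mathbb E\big[\Xi^2\big(1+(4+d_2)^4\,\mathcal N(d_2+3)\big)\big].$$
This is at most $C|A|$, by Lemma 5.1 and the moment bounds on $T$. ∎

**Lemma 5.2.** *As $r\to\infty$,*
$$\limsup_{N\to\infty}\Big|r^{2s+2}\,\mathbb P(|F_N|>r)-\frac1{\Gamma(s+2)}\Big|\to0 .$$

*Proof.* By (4.2),
$$\big||F_N|-1/d_1\big|\le\Upsilon:=1+|T|+\mathcal N(2)/d_2 .$$
By Lemma 5.1 and Hölder's inequality, $\Upsilon$ has a bounded moment of order $3s+3$. So for each $\varepsilon>0$, $\mathbb P(\Upsilon>\varepsilon r)=o(r^{-2s-2})$ uniformly in large $N$.

Put $n(r)=\mathbb E\mathcal N(1/r)$. The Bonferroni inequalities give
$$n(r)-\tfrac12n(r)^2\le\mathbb P(1/d_1>r)\le n(r).$$
By Lemma 3.3,
$$\lim_Nn(r)=\int_{|u|<1/r}\Pi(u,u)\mu(u)\,d^2u\sim\frac{r^{-2s-2}}{\Gamma(s+2)}\qquad(r\to\infty).$$
Apply this at $(1\pm\varepsilon)r$ and let $\varepsilon\downarrow0$. ∎

## 6. Proofs of Theorems 1.3–1.6

*Proof of Theorem 1.6.* By (1.6) and Montel's theorem, $(f_N)$ is tight in the space of entire functions. For $Q=|\lambda|^2$ and $\zeta_N=0$, Proposition 1.7 identifies every subsequential limit as $\xi_s$. Thus $\xi_s$ is entire, and $f_N\to\xi_s$ in that case.

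In general, fix points $w_1,\dots,w_l$ and a bounded Lipschitz function $\Theta$ on $\mathbb C^l$. Take $R\ge\max(1,2\max_i|w_i|)$. The vector $(Y_{N,R}(w_i))_i$ is a continuous function of the local configuration whenever no point lies at $0$. So by Section 3, $\mathbb E\,\Theta((Y_{N,R}(w_i))_i)$ converges to a number $\Theta_R$ that depends neither on $Q$ nor on $(\zeta_N)$.

By (5.1), $f_N-Y_{N,R}=f_N(1-e^{-X_{N,R}})$. The variables $f_N(w_i)$ are tight, and Proposition 1.8 gives $\limsup_N\mathbb E|X_{N,R}(w_i)|^2=O(R^{-2})$. Hence
$$\lim_{R\to\infty}\limsup_{N\to\infty}\big|\mathbb E\,\Theta((f_N(w_i))_i)-\Theta_R\big|=0 .$$
The Ginibre case shows that $\Theta_R\to\mathbb E\,\Theta((\xi_s(w_i))_i)$. So the finite-dimensional distributions converge in every case, and tightness gives $f_N\to\xi_s$.

By Cauchy's estimates, the product in the theorem is at most $C\sup_{|w|\le1}|f_N(w)|^{2\sum h_k}$. Since $2\sum h_k<2s+2$, it is uniformly integrable by (1.6). ∎

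*Proof of Theorem 1.3.* By Theorem 1.6,
$$F_N\to\xi_s'(0)=-\sum_j\frac{2Z_{jj}}{\sqrt{B_j}}.$$
Given the Bessel process, this is a centred complex Gaussian of variance $\mathfrak E_s$. Its characteristic function is therefore $\mathbb Ee^{-|k|^2\mathfrak E_s}$, and Proposition 1.2 gives the Painlevé form.

Passing to the limit in (1.7) for a disc of radius $\varepsilon$ gives $\mathbb E[1-e^{-\varepsilon^2/\mathfrak E_s}]\le C\varepsilon^2$. By Fatou's lemma,
$$\int_0^\infty L_s(t)\,dt=\mathbb E\,\mathfrak E_s^{-1}<\infty .$$
So the first expression in (1.4) is bounded and continuous, and it is the density of the limit. The second expression follows from Fubini's theorem and the identity
$$\int_0^\infty e^{-ty}J_0(2r\sqrt t)\,dt=y^{-1}e^{-r^2/y}.$$

Lemma 5.2 gives $\int_{|w|>r}\mathfrak p_s\,d^2w\sim r^{-2s-2}/\Gamma(s+2)$. Since $\mathfrak p_s$ is a decreasing function of $|w|^2$, the monotone density theorem [9, Theorem 1.7.2] gives its pointwise asymptotics. ∎

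*Proof of Theorem 1.4.* Choose $p>1$ with $-1<p\operatorname{Re}h<s+1$. Let $(c_N)$ be a convergent sequence with limit $c$. Then $\mathbb E|c_N+F_N|^{2p\operatorname{Re}h}$ is bounded. This follows from (1.6) if $\operatorname{Re}h\ge0$, and from (1.7) if $\operatorname{Re}h<0$. The limit law has no atoms, so
$$\mathbb E|c_N+F_N|^{2h}\to\int|c+w|^{2h}\mathfrak p_s(w)\,d^2w .$$

Taking $c_N=0$ and using $\mathbb E|Z|^{2h}=\Gamma(1+h)$ gives the first equality in (1.5). It also shows that $\mathbb E\,\mathfrak E_s^{\operatorname{Re}h}<\infty$. As in [7], the second equality follows from Fubini's theorem and
$$y^h=\frac1{\Gamma(n-h)}\int_0^\infty t^{n-h-1}y^ne^{-ty}\,dt .$$
Taking $c_N=a_N$ and using (1.2) settles the case $a_N\to a$.

Now suppose that $|a_N|\to\infty$. Then $1+F_N/a_N\to1$ in probability, and its positive moments of order less than $2s+2$ are bounded. By (1.7), its density on the disc $|v|<1/2$ is at most
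$$C|a_N|^2(1+|a_N|/2)^{-2}\le4C .$$
So $|1+F_N/a_N|^{2h}$ is uniformly integrable, and its mean tends to $1$. Since $a_Nb_N=N\partial Q(\zeta_N)$, the last claim follows from (1.2). ∎

*Proof of Theorem 1.5.* Here $s=0$, so the measure does not depend on the reference point. Put
$$U_N(w)=\log\Big|\frac{\Phi_N'(\zeta+w/b)}{b\,\Phi_N(\zeta+w/b)}\Big| .$$
Since $\frac2\pi\Delta\log|w|=\delta_0$, we have
$$\sum_{\Phi_N'(\lambda)=0}\varphi\big(b(\lambda-\zeta)\big)=\sum_j\varphi\big(b(\lambda_j-\zeta)\big)+\frac2\pi\int\Delta\varphi(w)\,U_N(w)\,d^2w .$$
By Lemma 3.3, the mean of the first sum on the right tends to $\pi^{-1}\int\varphi$.

Let $w_N\to w$, and apply the preceding results with $\zeta_N=\zeta+w_N/b$. Then $b_N/b\to1$, and the assumptions on $Q$ give $a_N\to\bar w$. By (1.1),
$$U_N(w_N)=\log|a_N+F_N|+\log(b_N/b).$$
These variables are uniformly integrable by Proposition 1.9. Hence
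$$\mathbb EU_N(w_N)\to\mathbb E\log|\bar w+\sqrt{\mathfrak E_0}\,Z|=\int\log|w-v|\,\mathfrak p_0(v)\,d^2v,$$
where the equality uses the radial symmetry of $\mathfrak p_0$.

The sequence $(w_N)$ was arbitrary. So the convergence is locally uniform, and $\mathbb E|U_N|$ is locally bounded for large $N$. By Fubini's theorem, the mean of the last term tends to
$$\frac2\pi\iint\Delta\varphi(w)\log|w-v|\,\mathfrak p_0(v)\,d^2v\,d^2w=\int\varphi\,\mathfrak p_0\,d^2w .$$
This completes the proof. ∎
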